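\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfz}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\renewcommand{\t}{\mathbf{t}}
\newcommand{\mubar}{\overline{\mu}}

\begin{document}

\title{On the Wu classes of rational surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stipsicz's theorem that $\mubar=-4d$ for every
spin structure on the link of a rational surface singularity. The point
is that the Wu class has maximal square in its residue class modulo~2,
which we deduce in a few lines from Artin's inequality. The obstruction
to bounding a rational homology 4--ball follows.
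\end{abstract}
\maketitle

\section{Introduction}
\label{sec:one}

If the link of a surface singularity bounds a rational homology
4--ball, then a copy of the resolution inside a 4--manifold can be
traded for that ball. This operation is a rich source of exotic smooth
structures \cite{FS, SSW}, so one would like to have obstructions which
are easy to read off from the resolution graph. For a plumbing tree
$\Gamma$ of spheres, let $X_{\Gamma}$ be the plumbed 4--manifold and
$Y_{\Gamma}$ its boundary. Neumann \cite{neumann} and Siebenmann
\cite{sieb} attached an integer $\mubar(Y_{\Gamma},\s)$ to each spin
structure $\s$ on $Y_{\Gamma}$, and Stipsicz showed that for rational
singularities this integer is such an obstruction. (Our 3-- and
4--manifolds are smooth, compact and oriented, and we use the same
symbol for a spin structure and the spin$^c$ structure it induces.)

\begin{thm}[Stipsicz, \cite{stip}]\label{t:obst}
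Let $\Gamma$ be a negative definite plumbing tree of spheres which
defines a rational surface singularity.
\begin{itemize}
\item If $\s\in Spin(Y_{\Gamma})$ and $\mubar(Y_{\Gamma},\s)\neq 0$,
then $(Y_{\Gamma},\s)$ bounds no spin$^c$ rational homology 4--ball.
\item If $\mubar(Y_{\Gamma},\s)\neq 0$ for all
$\s\in Spin(Y_{\Gamma})$, then $Y_{\Gamma}$ bounds no spin rational
homology 4--ball.
\item If $\det\Gamma$ is odd and $\mubar(Y_{\Gamma},\s)\neq 0$ for the
unique spin structure $\s$, then $Y_{\Gamma}$ bounds no rational
homology 4--ball. In particular, no smoothing of the singularity is a
rational homology 4--ball.
\end{itemize}
\end{thm}

Only rational singularities can have a rational homology 4--ball as a
smoothing (see \cite{SSW}), so the very last assertion holds without
the assumption of rationality. Theorem~\ref{t:obst} is a quick
consequence of the main result of \cite{stip}, which expresses $\mubar$
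through the correction term $d$ of Ozsv\'ath and Szab\'o \cite{OSzabs}.

\begin{thm}[Stipsicz, \cite{stip}]\label{t:main}
Let $\Gamma$ be a negative definite plumbing tree of spheres which
defines a rational surface singularity. Then
$\mubar(Y_{\Gamma},\s)=-4d(Y_{\Gamma},\s)$ for every spin structure
$\s$ on $Y_{\Gamma}$.
\end{thm}

We know of two earlier approaches to Theorem~\ref{t:main}. (Spherical
3--manifolds were also treated by Ue \cite{ue}.) Both rely on
N\'emethi's computation \cite{nemethi} of the Heegaard Floer homology
of $Y_{\Gamma}$. Stipsicz settles a special case with the full paths of
\cite{OSzplum}, and reaches the general case by an induction which uses
the surgery exact triangle, the $L$--space property and the conjugation
symmetry of cobordism maps. Dai \cite[Lemma~2.1 and Theorem~3.2]{dai}
uses the vanishing of higher lattice cohomology \cite{lattice} to apply
the Lefschetz fixed point theorem to conjugation, and then relates the
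fixed point to the Wu class. His method applies to all almost rational
graphs, cf.\ also \cite[Theorem~1.2]{DM}, and combined with the
$L$--space property it gives Theorem~\ref{t:main}. Being lattice
theoretic, it is the closest to ours.

In this note we keep from N\'emethi's computation only the formula for
$d$ as a maximum of squares, and we locate the maximum directly. This
takes two short paragraphs (Proposition~\ref{p:max}), in which the only
tool is Artin's inequality. The graph is never modified, and the
argument involves no exact triangle, lattice cohomology or fixed point
theorem. Sections~\ref{sec:two}--\ref{sec:four} recall the definitions
and the standard facts we need, and the proofs of both theorems are in
Section~\ref{sec:five}.

\section{The $\mubar$ invariant}
\label{sec:two}

Let $\Gamma$ be a negative definite plumbing tree with vertex set $V$
and weights $n_v$, so that $\sigma(X_{\Gamma})=-|V|$. The classes $E_v$
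of the spheres form a basis of $L=H_2(X_{\Gamma};\bfz)$. Writing
$y=\sum y_vE_v$, and $u\sim v$ for adjacent vertices, we have
\begin{equation}\label{e:form}
y\cdot E_v=n_vy_v+\sum_{u\sim v}y_u, \qquad
y^2=\sum_{v}n_vy_v^2+2\sum_{\text{edges }uv}y_uy_v .
\end{equation}
The Poincar\'e dual of $y$ in $H^2(X_{\Gamma};\bfz)$ is denoted by
$PD(y)$.

The obstruction to extending a spin structure $\s$ from $Y_{\Gamma}$ to
$X_{\Gamma}$ is the relative Stiefel--Whitney class
\[
w_2(X_{\Gamma},\s)\in H^2(X_{\Gamma},Y_{\Gamma};\bfz_2)\cong L/2L .
\]

\begin{defn}[\cite{neumann}]\label{d:mubar}
The \emph{Wu class} of $\s$ is the unique lift $w\in L$ of
$w_2(X_{\Gamma},\s)$ with all coefficients in $\{0,1\}$, and
\[
\mubar(Y_{\Gamma},\s)=\sigma(X_{\Gamma})-w^2=-|V|-w^2 .
\]
\end{defn}

The vertices with $w_v=1$ form the \emph{Wu set} of $\s$. We normalize
$\mubar$ as in \cite{stip}; in \cite{dai, DM} it is divided by~8. Since
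$w_2(X_{\Gamma},\s)$ maps to $w_2(X_{\Gamma})$, every $y\in w+2L$ is
characteristic:
\begin{equation}\label{e:char}
y\cdot E_v\equiv n_v \pmod 2 \qquad\text{for all } v\in V .
\end{equation}
The following fact is standard.

\begin{lem}\label{l:coset}
The first Chern classes of the spin$^c$ structures on $X_{\Gamma}$
extending $\s$ are exactly the classes $PD(y)$ with $y\in w+2L$.
\end{lem}
\begin{proof}
An extension $\t$ exists because
$H^3(X_{\Gamma},Y_{\Gamma};\bfz)\cong H_1(X_{\Gamma};\bfz)=0$. The spin
structure trivializes the determinant line bundle of $\t$ over
$Y_{\Gamma}$, and the resulting relative Chern class in
$H^2(X_{\Gamma},Y_{\Gamma};\bfz)\cong L$ reduces mod~2 to
$w_2(X_{\Gamma},\s)$. Thus $c_1(\t)\in PD(w+2L)$. The extensions of
$\s$ are the twists of $\t$ by elements of the kernel of
$H^2(X_{\Gamma};\bfz)\to H^2(Y_{\Gamma};\bfz)$. This kernel is $PD(L)$,
and twisting by $PD(x)$ adds $2PD(x)$ to $c_1$.
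\end{proof}

\section{Rational graphs}
\label{sec:three}

The tree $\Gamma$ is \emph{rational} if it is the dual graph of a good
resolution $\widetilde X$, not necessarily minimal, of a normal surface
singularity with
$p_g=\dim H^1(\widetilde X,\mathcal O_{\widetilde X})=0$. We need only
the easy direction of Artin's numerical criterion for rationality.

\begin{lem}[Artin's inequality, \cite{artin}]\label{l:artin}
If $\Gamma$ is rational and $x\in L$ is nonzero with nonnegative
coefficients, then
\begin{equation}\label{e:artin}
\sum_{v}x_v\,(x\cdot E_v-n_v-2)<0 .
\end{equation}
\end{lem}
\begin{proof}
View $x$ as an effective divisor on $\widetilde X$. By adjunction the
canonical class satisfies $K\cdot E_v=-n_v-2$, so the sum equals
$x^2+K\cdot x=-2\chi(\mathcal O_x)$. The group $H^1(\mathcal O_x)$ is a
quotient of $H^1(\mathcal O_{\widetilde X})=0$, hence
$\chi(\mathcal O_x)=h^0(\mathcal O_x)>0$.
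\end{proof}

\section{Correction terms}
\label{sec:four}

The correction term $d(Y,\s)\in\mathbb Q$ of a spin$^c$ rational
homology 3--sphere was defined in \cite{OSzabs}. We quote two results
about it, both valid for arbitrary spin$^c$ structures. The first one
is used only to pass from Theorem~\ref{t:main} to Theorem~\ref{t:obst}.

\begin{prop}[Ozsv\'ath--Szab\'o, {\cite[Proposition~9.9]{OSzabs}}]
\label{p:van}
If $(Y,\s)$ bounds a spin$^c$ rational homology 4--ball, then
$d(Y,\s)=0$. \qed
\end{prop}

The second one holds for \emph{almost rational} graphs, that is, for
negative definite trees which are rational or become so after the
weight of one vertex is decreased.

\begin{thm}[N\'emethi, {\cite[Theorem~8.3]{nemethi}}]\label{t:nem}
If $\Gamma$ is almost rational and $\s\in Spin^c(Y_{\Gamma})$, then
\[
d(Y_{\Gamma},\s)=\max_{\t}\frac{c_1(\t)^2+|V|}{4},
\]
where $\t$ runs over the spin$^c$ structures on $X_{\Gamma}$ extending
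$\s$. \qed
\end{thm}

This formula does not say where the maximum is attained, and in general
it is not attained at the Wu class; see Remark~\ref{r:237}.

\section{The identity $\mubar(Y_{\Gamma},\s)=-4d(Y_{\Gamma},\s)$}
\label{sec:five}

\begin{prop}\label{p:max}
Suppose that $\Gamma$ is rational and $w$ is the Wu class of a spin
structure on $Y_{\Gamma}$. Then $y^2\leq w^2$ for all $y\in w+2L$.
\end{prop}
\begin{proof}
Since $L$ is negative definite, $w+2L$ has elements of maximal square.
Among these choose $y$ with $\sum|y_v|$ as small as possible. Replacing
each $y_v$ by $|y_v|$ preserves this sum and the class of $y$ mod~2,
and by \eqref{e:form} it does not decrease $y^2$. So we may assume that
all $y_v\geq 0$. If all $y_v\leq 1$, then $y=w$ and we are done.

Otherwise, the subgraph spanned by the vertices with $y_v>0$ has a
connected component $C$ on which some coefficient of $y$ is at least~2.
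Put $x=\sum_{v\in C}y_vE_v$, and note that $x\cdot E_v=y\cdot E_v$ for
$v\in C$. Some term of the sum \eqref{e:artin} is negative, so there is
a vertex $v\in C$ with $y\cdot E_v<n_v+2$. By \eqref{e:char} this means
\[
y\cdot E_v\leq n_v .
\]
If $y_v$ were 1, then $C\neq\{v\}$, so $v$ would have a neighbour in
$C$, giving $y\cdot E_v=n_v+\sum_{u\sim v}y_u>n_v$. Hence $y_v\geq 2$.
But then $y-2E_v\in w+2L$ has nonnegative coefficients with a smaller
sum, while
\[
(y-2E_v)^2=y^2+4(n_v-y\cdot E_v)\geq y^2 .
\]
This contradicts the choice of $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:nem}, Lemma~\ref{l:coset} and
Proposition~\ref{p:max},
\[
4d(Y_{\Gamma},\s)=|V|+\max_{y\in w+2L}y^2=|V|+w^2
=-\mubar(Y_{\Gamma},\s). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:obst}]
The first assertion follows from Theorem~\ref{t:main} and
Proposition~\ref{p:van}. It implies the second, since a spin structure
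on a rational homology 4--ball restricts to one on the boundary.

For the third, suppose that $N=|\det\Gamma|=|H^2(Y_{\Gamma};\bfz)|$ is
odd and that $Y_{\Gamma}$ bounds a rational homology 4--ball $B$. Like
every oriented 4--manifold, $B$ carries a spin$^c$ structure $\t$
\cite[Section~5.7]{GS}. Write $\t|_{Y_{\Gamma}}=\s+a$ with
$a\in H^2(Y_{\Gamma};\bfz)$. Then $c_1(\t)|_{Y_{\Gamma}}=2a$, so the
spin$^c$ structure $\t+\frac{N-1}{2}c_1(\t)$ on $B$ restricts to
$\s+Na=\s$. By the first assertion $\mubar(Y_{\Gamma},\s)=0$. The
statement about smoothings follows because the boundary of a Milnor
fibre is $Y_{\Gamma}$.
\end{proof}

\begin{rem}\label{r:237}
The strictness of \eqref{e:artin} is essential. The Brieskorn sphere
$\Sigma(2,3,7)$ is given by the almost rational graph with a central
sphere $E_0$ of weight $-1$ and three leaves $E_1,E_2,E_3$ of weights
$-2,-3,-7$. Here $w=E_1+E_2+E_3$ has square $-12$, whereas $y=w+2E_0$
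has square $-4$. Thus Theorem~\ref{t:nem} applies to this graph, but
the conclusions of Proposition~\ref{p:max} and Theorem~\ref{t:main}
fail. Accordingly $y\cdot E_v=n_v+2$ at every vertex, so for $x=y$ the
sum in \eqref{e:artin} is zero.
\end{rem}

\begin{rem}
The devices used in Proposition~\ref{p:max} are classical. Passing to
absolute values is the usual trick for quadratic forms whose
off--diagonal entries have one sign. The steps $y\mapsto y-2E_v$ go
back to Laufer's computation sequences \cite{laufer} and to the paths
of \cite{OSzplum}, and Artin's inequality is used to produce such steps
in \cite[Section~6]{nemethi}. What we add is that, if the inequality is
applied to a single component of the support, then the step keeps all
coefficients nonnegative, so the descent can end only at the Wu class.
\end{rem}

\end{document}
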